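\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}

\title{Rigid Carmichael numbers of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that infinitely many squarefree composite numbers
$n$ satisfy $p^2-1\mid n-1$ for every prime $p\mid n$.
Using two theorems from recent preprints of OpenAI, we show that more
than $x^c$ such numbers lie below any large $x$, and that the same
holds with $(p-1)(p+a)$ in place of $p^2-1$, for each fixed
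$a\ne0,-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

By Korselt's criterion, the Carmichael numbers are the squarefree
composite $n$ such that $p-1\mid n-1$ for each prime $p\mid n$.
Howe \cite{HOW} calls such a number a \emph{rigid Carmichael number of
order $2$} if in fact
\[
 p^2-1\mid n-1\qquad\text{for each prime } p\mid n.
\]
Equivalently, the $n$th power map is the identity on every finite
\'etale $\ZZ/n\ZZ$-algebra generated as a module by two elements.
These are the super-Carmichael numbers of McIntosh \cite{MCI}, up to a
factor $2$ in the modulus, and the least of them, found by Pinch, is
\[
 17\cdot31\cdot41\cdot43\cdot89\cdot97\cdot167\cdot331.
\]
Howe extended a heuristic of Erd\H{o}s \cite{ERD} to predict that
there are infinitely many, but reported that he could not adapt the
proof of Alford, Granville and Pomerance \cite{AGP} for ordinary
Carmichael numbers. We confirm his prediction, and we allow the shift
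$p+1$ to be replaced by others.

For an integer $a\ne0,-1$, let $C_a(x)$ be the number of squarefree
composite $n\le x$ such that
\[
 (p-1)(p+a)\mid n-1\qquad\text{for each prime } p\mid n.
\]

\begin{theorem}\label{thm:1}
There is an absolute constant $c>0$ such that, for each integer
$a\ne0,-1$ and all $x\ge x_0(a)$,
\[
 C_a(x)>x^c.
\]
In particular, there are infinitely many rigid Carmichael numbers of
order $2$.
\end{theorem}

The proof relies on two results of OpenAI: Dickman's law for the
largest prime factor of $p-1$ \cite{OA1}, and the nonvanishing of
Dirichlet $L$-functions for $\Re s>7/8$ \cite{OA2}. They enter only
through Lemmas \ref{lem:2.1} and \ref{lem:2.2}. Both are at present
preprints, and a reader who does not wish to take them as established
should regard Theorem \ref{thm:1} as conditional on these two lemmas.
Everything else we use is classical.

The closest earlier work concerns the question of Williams \cite{WIL}
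on Carmichael numbers with $p+1\mid n+1$ for all $p\mid n$. The very
recent preprint \cite{WN} gives a power lower bound for the number of
these, and reports an independent proof of their infinitude by Ivanov.
No such number is rigid, since $p+1$ cannot divide both $n+1$ and
$n-1$. To our knowledge the rigid case has remained open. We have not
compared our proof with those two, and it may share ingredients with
them. For ordinary Carmichael numbers, the count $x^{1-o(1)}$
conjectured by Erd\H{o}s has now been obtained by Kohlmeyer, Kruer,
W.~Howe and Huffman; see Granville \cite{GRA}. Our exponent $c$ is very
small, and our method does not reach Howe's numbers of order $3$ or
more.

As in \cite{ERD}, we look for a modulus $L$ and many primes $p$ with
$(p-1)(p+a)\mid L$, and then for products of these primes that are
$1 \bmod L$. We cannot make $p-1$ and $p+a$ very smooth at the same
time. Instead we find large blocks of primes for which $p-1$ is smooth
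and the numbers $p+a$ share a large factor $k$. Finding a common
cofactor by averaging is an idea of Prachar \cite{PRA}, used also in
\cite{AGP} and, for $S$-unit equations, in \cite{KS}. We have no
useful bound for the exponent of $(\ZZ/L\ZZ)^*$, so the combinatorial
argument of \cite{AGP} is unavailable. The main work is to show that,
when the blocks are chosen at random, no character of large order is
close to $1$ on all of them, even though the modulus $L$ depends on
the blocks.

Throughout, $\ell,p,q$ stand for primes, $P^+(n)$ is the largest prime
factor of $n$, $\omega(n)$ counts its distinct prime factors, $\phi$
is Euler's function, and $\rho$ is Dickman's function. For $|z|=1$ we
put $\|z\|=|\arg z|/2\pi\in[0,\frac12]$. If $\chi$ is a Dirichlet
character and $\cP$ is a finite nonempty set of primes not dividing
its modulus, we put
\[
 \Delta(\chi;\cP)=\frac1{\#\cP}\sum_{p\in\cP}\|\chi(p)\|.
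\]
We use without comment that
$\Delta(\overline\chi;\cP)=\Delta(\chi;\cP)$ and
$\Delta(\chi\psi;\cP)\le\Delta(\chi;\cP)+\Delta(\psi;\cP)$.
The symbol $o(1)$ refers to $X\to\infty$, with $a$ and the other
constants held fixed.

\section{Auxiliary lemmas}\label{sec:2}

Our primes will come from the set
\[
 \cS=\cS(X,u)=\{X/\log X<p\le X: P^+(p-1)\le X^{1/u}\}.
\]

\begin{lemma}\label{lem:2.1}
For fixed $u\ge1$ we have $\#\cS\sim\rho(u)X/\log X$ as $X\to\infty$.
\end{lemma}

\begin{proof}
This is the largest-factor case of the main theorem of \cite{OA1}; it
is derived from that theorem in \cite[Section 1]{OA1}. The primes up
to $X/\log X$ are negligible.
\end{proof}

\begin{lemma}\label{lem:2.2}
If $\chi$ is a nonprincipal character modulo $M$ and $X\ge2$, then
\[
 \sum_{p\le X}\chi(p)\ll X^{7/8}(\log MX)^2.
\]
\end{lemma}

\begin{proof}
By \cite{OA2}, no Dirichlet $L$-function vanishes in $\Re s>7/8$. By
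the functional equation, the nontrivial zeros for a primitive
character have real part in $[\frac18,\frac78]$. Apply the explicit
formula \cite[\S19]{DAV}, truncated at height $X^{1/2}$, to the
primitive character inducing $\chi$, and sum by parts. The primes
dividing $M$ contribute $O(\log M)$.
\end{proof}

Lemma \ref{lem:2.1} says nothing directly about $p+a$. However, an
upper bound sieve for $\cS$ loses only a constant factor independent
of $u$. So properties that are rare among all integers remain rare
among the numbers $p+a$.

\begin{lemma}\label{lem:2.3}
There is an absolute constant $c_0\ge1$ with the following property.
Fix $a\ne0,-1$, $u\ge1$ and $0<\alpha<\beta\le1/100$, and let $X$ be
sufficiently large.

\textup{(i)} There are at most $c_0(\alpha/\beta)\#\cS$ primes
$p\in\cS$ for which $p+a$ has no prime factor in $(X^\alpha,X^\beta]$.

\textup{(ii)} We have
\[
 \sum_{p\in\cS}\ \sum_{\substack{q\le X^\beta\\ q\mid p+a}}\log q
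 \le c_0\beta\,\#\cS\log X.
\]
\end{lemma}

\begin{proof}
Let $\cM$ be the set of $m\le X$ with no prime factor above $X^{1/u}$,
and put
\[
 E(r)=\max_{(v,r)=1}\Big|\#\{m\in\cM:m\equiv v\bmod r\}
      -\frac{\#\{m\in\cM:(m,r)=1\}}{\phi(r)}\Big|.
\]
The Bombieri--Vinogradov theorem for smooth numbers
\cite[Th\'eor\`eme 6]{FT} gives
$\sum_{r\le X^{2/5}}E(r)\ll_A X/(\log X)^A$ for every $A$. Since
$E(r)\ll X/\phi(r)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:2.1}
 \sum_{r\le X^{2/5}}2^{\omega(r)}E(r)\ll\frac X{(\log X)^5}.
\end{equation}
Next, write $m/\phi(m)=\sum_{g\mid m}\mu(g)^2/\phi(g)$. Using
Dickman's theorem for $g\le\log X$ and the trivial bound for larger
$g$, we find that for large $X$,
\begin{equation}\label{eq:2.2}
 \sum_{m\in\cM}\frac m{\phi(m)}\ll\rho(u)X,
\end{equation}
with an absolute implied constant.

Put $z=X^{1/100}$. Let $f$ be $1$ or a prime in $(|a|+1,z]$. For each
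odd prime $\ell\le z$ with $\ell\ne f$, forbid $w(\ell)$ reduced
classes modulo $\ell$, where $w(\ell)\le\min(2,(\ell-1)/2)$, and extend
$w$ multiplicatively. Let $\lambda_d$ be the upper bound beta-sieve
weights of dimension $2$ and level $X^{1/3}$ for the odd primes up to
$z$. The number of $m\in\cM$ with $m\equiv-1-a\bmod f$ that lie in no
forbidden class is at most
\[
 \frac1{\phi(f)}\sum_{\substack{m\in\cM\\(m,f)=1}}\
 \sum_{(d,mf)=1}\frac{\lambda_dw(d)}{\phi(d)}
 +\sum_{d\le X^{1/3}}2^{\omega(d)}E(df).
\]
We apply the fundamental lemma \cite[Lemma 6.8]{FI} to the inner sum,
separately for each $m$. This bounds the first term by an absolute
constant times
\begin{equation}\label{eq:2.3}
 \frac1{\phi(f)}\sum_{m\in\cM}\
 \prod_{\substack{2<\ell\le z\\ \ell\nmid mf}}
 \Big(1-\frac{w(\ell)}{\ell-1}\Big).
\end{equation}
We use this to count the numbers $m=p-1$ with $p\in\cS$.

(i) Take $f=1$. Forbid the class $-1$ for every $\ell$, and also the
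class $-1-a$ for $X^\alpha<\ell\le X^\beta$. At most $1/\alpha$ of the
latter primes divide $m$, so by Mertens' theorem the product in
\eqref{eq:2.3} is $\ll(\alpha/\beta)m/(\phi(m)\log X)$. Now use
\eqref{eq:2.1}, \eqref{eq:2.2} and Lemma \ref{lem:2.1}.

(ii) The primes $q\le|a|+1$ contribute $O_a(\#\cS)$. For any other
$q$, take $f=q$ and forbid only the class $-1$. Then \eqref{eq:2.3} is
$\ll\#\cS/q$, and $\sum_{q\le X^\beta}(\log q)/q\ll\beta\log X$. Since
$\sum_{q\mid r}\log q\le\log X$ for $r\le X$, the remainders
contribute $O(X/(\log X)^4)$ in all, by \eqref{eq:2.1}.
\end{proof}

The last lemma of this section produces products that are $1\bmod L$.
After a standard passage to a subgroup, we count them with random
subsets and characters, as in \cite[Section 2]{GRA}.

\begin{lemma}\label{lem:2.4}
Let $H$ be a sufficiently large integer, $m=H^{33}$ and $L\le2^H$. Let
$\cQ$ be a finite set of at least $H^{40}$ primes not dividing $L$.
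Suppose that every character $\chi$ modulo $L$ with
$\Delta(\chi;\cQ)\le H^{-7}$ has order at most $H^7$. Then at least
$H^{3m}$ subsets of $\cQ$ have size in $[m/2,2m]$ and product
congruent to $1$ modulo $L$.
\end{lemma}

\begin{proof}
Put $Q=\#\cQ$. If deleting at most $QH^{-9}$ primes makes the
subgroup of $(\ZZ/L\ZZ)^*$ generated by the remaining primes smaller,
delete them, and repeat. This can happen at most $H$ times. We end
with a set $\cQ'$ of at least $Q(1-H^{-8})$ primes, generating a group
$G$.

Let $\chi$ be a character modulo $L$ that is nontrivial on $G$. By
construction, $\chi(p)\ne1$ for more than $QH^{-9}$ primes $p\in\cQ'$.
If $\chi$ has order at most $H^7$, then $\|\chi(p)\|\ge H^{-7}$ for
each of these. If its order is larger, then
$\sum_{p\in\cQ'}\|\chi(p)\|\ge Q(H^{-7}-H^{-8})$ by hypothesis. In
both cases $\Delta(\chi;\cQ')\ge H^{-16}$.

Select each $p\in\cQ'$ independently with probability
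$\theta=m/\#\cQ'\le2H^{-7}$, and let $n$ be the product of the
selected primes. For $|z|=1$ we have
$|1-\theta+\theta z|\le\exp(-4\theta\|z\|^2)$. Hence, by the
Cauchy--Schwarz inequality,
\[
 |\EE\,\chi(n)|\le\exp\big(-4m\,\Delta(\chi;\cQ')^2\big)\le\exp(-4H).
\]
Every character of $G$ extends to a character modulo $L$, so
orthogonality on $G$ gives $\Pr(n\equiv1\bmod L)\ge2^{-H}-\exp(-4H)$.
By Chernoff's bound, the number of selected primes lies outside
$[m/2,2m]$ with probability at most $2\exp(-m/8)$. Any one subset of
size at least $m/2$ has probability at most $\theta^{m/2}$. So the
number of subsets sought is at least
$2^{-H-1}(H^7/2)^{m/2}\ge H^{3m}$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

Fix $a\ne0,-1$. With $c_0$ as in Lemma \ref{lem:2.3}, define absolute
constants
\begin{gather*}
 B=\lceil800c_0\rceil,\qquad b=(2B+10)\big(1+(2B+4)(B+1)\big),\\
 C=1520b^2+1,\qquad u=2B(4c_0C)^C.
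\end{gather*}
Let $R$ be an integer tending to infinity, and put
\begin{gather*}
 Y=R^{1/2},\qquad X=Y^u,\qquad T=R^{2B+10},\\
 \Omega_1=(2R)^{2B+4},\qquad\Omega=T^{2B+4},\qquad H=R^{19b^2}.
\end{gather*}
These are all fixed powers of $X$, up to constant factors, and
\begin{equation}\label{eq:3.1}
 T\Omega^{B+1}=R^b,\qquad T^{2B+7}\le H,\qquad
 H^{40}=Y^{C-1},\qquad Y^C\le X^{1/(8B)}.
\end{equation}

\subsection{Blocks of primes}\label{subsec:3.1}

We first sort a large part of $\cS$ into sets on which the large prime
factors of $p+a$ do not vary.

\begin{lemma}\label{lem:3.1}
There are positive integers $L_0,s,N$ and a probability distribution
on pairs $(k,\cP)$, called blocks, with the following properties.

\textup{(i)} We have $\log L_0\le Y^{1+o(1)}$, $P^+(L_0)\le X^{1/B}$,
$s\le X^{o(1)}$ and $Y^{C-o(1)}\le N\le Y^C$.

\textup{(ii)} In each block, $k$ is a squarefree integer in $(1,X/Y]$
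whose prime factors exceed $X^{1/B}$, and $\xi^s$ has squarefree order
for every character $\xi$ modulo $k$. The set $\cP$ consists of $N$
primes $p\in\cS$, each with $k\mid p+a$ and $(p-1)(p+a)\mid L_0k$.

\textup{(iii)} Uniformly in $k_0\ge1$, we have
$\Pr(k=k_0)\le X^{o(1)}/k_0$.

\textup{(iv)} Let $\chi$ be a character modulo $M$, where
$\log M\le X^{1/100}$ and $P^+(M)\le X/Y$. If each of
$\chi,\chi^2,\dots,\chi^H$ has conductor divisible by a prime
exceeding $X^{1/B}$, then
\[
 \Pr\big(\Delta(\chi;\cP)\le1/(8H)\big)\le X^{o(1)}/H,
\]
uniformly in $\chi$. If we assume instead that $\chi$ has order
greater than $H^2Y$, then this probability is at most $2/3$.
\end{lemma}

\begin{proof}
For $0\le i\le C$ put $\alpha_i=(4c_0C)^{i-C}/B$, so that
$X^{\alpha_0}=Y^2$ and $\alpha_C=1/B$. By Lemma \ref{lem:2.3} (i), for
at least three quarters of the $p\in\cS$, the number $p+a$ has a prime
factor in each of the $C$ intervals $(X^{\alpha_{i-1}},X^{\alpha_i}]$.
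By Lemma \ref{lem:2.3} (ii), for at least three quarters of them, the
distinct primes $q\le X^{1/B}$ dividing $p+a$ have product at most
$X^{1/200}$. Keep the primes with both properties. Then discard those
for which $p+a$ is divisible by a square $g^2$ with $g>(\log X)^2$, or
by a prime $q\equiv1\bmod g^2$ with $g>(\log X)^3$. Only
$O(X/(\log X)^2)$ positive integers up to $2X$ have such a divisor. By
Lemma \ref{lem:2.1}, the set $\cS_1$ that remains has $X^{1-o(1)}$
elements.

For $p\in\cS_1$ write
\[
 p+a=dk,\qquad d=d_0q_1\cdots q_C,
\]
where $d$ is the largest divisor of $p+a$ with $P^+(d)\le X^{1/B}$,
and $q_i$ is its least prime factor in the $i$th interval. Then
$Y^2<d\le(\log X)^4X^{1/200}\le X^{1/100}$. Also $k$ is squarefree,
lies in $(1,X/Y]$, and has at most $B$ prime factors. Let $s(k)$ be
the product, over $q\mid k$, of the largest square dividing $q-1$.
Then $s(k)\le(\log X)^{6B}$, and the $s(k)$th power of any character
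modulo $k$ has squarefree order.

Put $r_i=\lfloor q_i/Y\rfloor$, and call $(s(k),d_0,r_1,\dots,r_C)$
the type of $p$. The sum of $1/(d_0r_1\cdots r_C)$ over all types is
$(\log X)^{O(1)}$. Hence some type is shared by at least
$X^{1-o(1)}/(d_0r_1\cdots r_C)$ primes. Fix it, let $\cD$ be the set
of values of $d$ for these primes, and put
\[
 D=d_0r_1\cdots r_CY^C,\qquad K=2X/D.
\]
Each $q_i$ takes at most $Y+1$ values, so $\#\cD\le2Y^C$. We have
$d\ge D$ and $k\le K$ throughout, and there are at least $\delta KY^C$
primes of our type, for some $\delta=X^{-o(1)}\le1$. Let $\cK$ be the
set of $k$ that belong to at least $\delta Y^C/2$ of these primes. The
other $k$ account for at most $\delta KY^C/2$ primes, so
$\#\cK\ge\delta K/4$. For each $k\in\cK$ choose a set $\cP$ of
$N=\lfloor\delta Y^C/2\rfloor$ of its primes. These pairs $(k,\cP)$
form the first family of blocks.

Now remove from $\cS_1$ every $p$ for which $(p+a,d_0)>Y$, or for
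which $p+a$ is divisible by one of the at most $C(Y+1)$ primes $q_i$
occurring in the chosen type. Since $d_0$ has $X^{o(1)}$ divisors and
$q_i>Y^2$, this removes at most $X^{1+o(1)}/Y$ primes. Repeat the
construction on what is left. We get a second family, with a set
$\cD'$ in place of $\cD$, and
\begin{equation}\label{eq:3.2}
 (d,d')\le Y\qquad(d\in\cD,\ d'\in\cD').
\end{equation}
On decreasing $\delta$, we may use the same $\delta$ and $N$ for both
families. A random block is obtained by choosing either family with
probability $\frac12$, and then one of its blocks uniformly. Let $s$
be the product of the two chosen values of $s(k)$, and let
\[
 L_0=\lcm\{p-1:p\in\cS\}\cdot\lcm(\cD\cup\cD').
\]
Then $\log L_0\ll Y\log X$, and (i) and (ii) hold. So does (iii),
because in either family $1/\#\cK\le4/(\delta k)$ for all $k\in\cK$.

It remains to prove (iv). Say that a family, the first for example,
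\emph{detects} $\chi$ if no $\chi^j$ with $1\le j\le H$ has conductor
dividing an element of $\cD$. Suppose that it does, and let $d\in\cD$.
We have $(a,d)=1$, since $d\mid p+a$ for some prime $p>|a|$. If
$\|z\|\le1/(4H)$, then $|z+z^2+\dots+z^H|^2\ge H^2/2$. So the number
of $p\in\cS$ with $p\equiv-a\bmod d$ and $\|\chi(p)\|\le1/(4H)$ is at
most
\[
 \frac2{H^2}\sum_{\substack{p\le X\\ p\equiv-a\bmod d}}
 \Big|\sum_{j=1}^H\chi(p)^j\Big|^2
 \ll\frac X{Hd}+X^{7/8}(\log MdX)^2\ll\frac KH.
\]
Here we expanded the square and bounded the diagonal terms trivially.
In the other terms we detected the congruence with characters $\xi$
modulo $d$ and used Lemma \ref{lem:2.2}, noting that $\xi\chi^j$ is
nonprincipal for $0<|j|<H$. The last step holds because
$K/H\ge X^{49/50}$.

If $\Delta(\chi;\cP)\le1/(8H)$, then at least $N/2$ primes in $\cP$
have $\|\chi(p)\|\le1/(4H)$. Summing over $d\in\cD$, we see that the
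proportion of such blocks in the family is
\[
 \ll\frac{Y^CK}{HN\,\#\cK}\ll\frac1{\delta^2H}.
\]
Under the first hypothesis of (iv), both families detect $\chi$. Under
the second, at least one does. For otherwise, by \eqref{eq:3.2}, some
$\chi^{jj'}$ with $1\le j,j'\le H$ has conductor at most $Y$, and then
$\chi$ has order at most $H^2Y$. This proves (iv).
\end{proof}

\subsection{Random blocks}\label{subsec:3.2}

Draw $T$ independent blocks $(k_1,\cP_1),\dots,(k_T,\cP_T)$, and put
\[
 L_t=L_0k_1\cdots k_t,\qquad
 \Delta_j(\chi)=\Delta(\chi;\cP_j),\qquad
 \Delta_I(\chi)=\max_{j\in I}\Delta_j(\chi).
\]
No prime of $\cS$ divides $L_T$. By Lemma \ref{lem:3.1} (iii), a given
prime $q>X^{1/B}$ divides $k_i$ with probability at most
$X^{-1/B+o(1)}$. Since $T^2\le X^{1/(8B)}$, the numbers
$L_0,k_1,\dots,k_T$ are pairwise coprime with probability $1-o(1)$. In
that case each character $\chi$ modulo $L_t$ factors uniquely as
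$\chi_0\chi_1\cdots\chi_t$, with $\chi_0$ modulo $L_0$ and $\chi_i$
modulo $k_i$.

We begin by bounding the order of each $\chi_i$ when $\chi$ is close
to $1$ on a block. As in the usual lower bounds for multiplicative
orders modulo almost all primes (see \cite{MAT}), the point is that a
nonzero difference of two products has few prime factors.

\begin{lemma}\label{lem:3.2}
Let $t=2R$ or $t=T$. With probability $1-o(1)$, the following holds
for all distinct $i,j\in\{1,\dots,t\}$ and all $\chi$ modulo $L_t$. If
$\Delta_j(\chi)\le1/H$, then $\chi_i$ has order at most $t^{2B+4}$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and all blocks except the $i$th, and put $L'=L_t/k_i$.
Thus $\log L'\le2t\log X$. Let $n$ be a product of $t^2$ independent
uniform elements of $\cP_j$. Let $n'$ be a conditionally independent
copy of $n$, given its class modulo $L'$. Then $n'$ has the same law
as $n$, and $n'\equiv n\bmod L'$. Since $N\ge2t^2$, no value of $n$
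has probability greater than $(t^2)!/N^{t^2}\le2^{-t^2}$. Summing over
the classes modulo $L'$, we obtain
\[
 \Pr(n=n')\le L'2^{-t^2}\le1/X.
\]
If $n\ne n'$, then $n-n'$ has at most $Bt^2$ prime factors above
$X^{1/B}$, so it is divisible by at most $(1+Bt^2)^B$ possible values
of $k_i$. Put $\kappa(k)=k\Pr(n\equiv n'\bmod k)$. By Lemma
\ref{lem:3.1} (iii), the mean of $\kappa(k_i)$ over the $i$th block is
at most
\[
 1+X^{o(1)}(1+Bt^2)^B=t^{2B+o(1)}.
\]
By Markov's inequality, with probability $1-o(1)$ we have
$\kappa(k_i)\le t^{2B+3}$ for all pairs $i\ne j$ at once. Fix blocks
for which this holds and the $k_i$ are pairwise coprime.

Suppose that $\Delta_j(\chi)\le1/H$ and that $\chi_i$ has order
greater than $V=t^{2B+4}$. Put
\[
 Z=\|\chi(n)\overline\chi(n')\|=\|\chi_i(n)\overline{\chi_i}(n')\|.
\]
Given $n'$, the condition $Z\le1/V$ confines $n$ to at most $3k_i/V$
classes modulo $k_i$. Let $r$ be the common class of $n,n'$ modulo
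$L'$. By the Cauchy--Schwarz inequality,
\[
 \Pr(Z\le1/V\mid r)^2\le\frac{3k_i}V\Pr(n\equiv n'\bmod k_i\mid r).
\]
Averaging over $r$ gives
$\Pr(Z\le1/V)\le(3\kappa(k_i)/V)^{1/2}\le\frac12$, so that
$\EE Z\ge1/(2V)$. But by \eqref{eq:3.1},
$\EE Z\le2t^2\Delta_j(\chi)\le2/(tV)$, a contradiction.
\end{proof}

The order of $\chi$ is the least common multiple of the orders of its
components, and might still be enormous. To bound it we divide the
indices into three sets,
\[
 I_1=\{1,\dots,R\},\qquad I_2=\{R+1,\dots,2R\},\qquad
 I_3=\{2R+1,\dots,T\}.
\]
Only the first two will supply primes for the theorem. The third
serves for comparison with the second. For $R\le v<i\le T$ and a prime
$\ell$, say that $i$ is \emph{$(\ell,v)$-tied} if there are a
character $\psi$ modulo $L_v$ and a character $\xi$ modulo $k_i$ of
order $\ell$ such that
\[
 \Delta_{I_1}(\psi\xi)\le H^{-2}.
\]
We call $\psi\xi$ a witness for $i$. If $v\le v'<i$, an
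$(\ell,v)$-tied index $i$ is also $(\ell,v')$-tied.

\begin{lemma}\label{lem:3.3}
With probability $1-o(1)$, the following statements all hold.

\textup{(i)} Let $I=I_1$ or $I_2$. Let $\psi$ be a character modulo
$L_0$, and let $\xi$ be a product of at most $18bR$ characters, each
of order at most $\Omega$ and to a modulus $k_i$ with $i\notin I$. If
$\Delta_I(\psi\xi)\le1/(8H)$, then $\xi$ has order at most $H$.

\textup{(ii)} Every character $\psi$ modulo $L_0$ with
$\Delta_{I_1}(\psi)\le1/(8H)$ has order at most $H^2Y$.

\textup{(iii)} If $\ell\le\Omega_1$ and $i\in I_2$ is
$(\ell,i-1)$-tied, then at least $R^4$ elements of $I_3$ are
$(\ell,2R)$-tied.
\end{lemma}

\begin{proof}
(i) Condition on the blocks outside $I$. The group of characters
modulo $k_i$ is a product of at most $B$ cyclic groups, so it has at
most $\sum_{g\le\Omega}g^B\le\Omega^{B+1}$ elements of order at most
$\Omega$. By \eqref{eq:3.1}, there are at most $L_0R^{18b^2R}$ choices
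for $\psi\xi$. If $\xi$ has order greater than $H$, then $\psi\xi$
satisfies the first hypothesis of Lemma \ref{lem:3.1} (iv). The $R$
blocks in $I$ are independent, and $\log L_0=o(R)$. So the probability
of failure is at most
\[
 L_0R^{18b^2R}\big(X^{o(1)}/H\big)^R=o(1).
\]

(ii) By the last assertion of Lemma \ref{lem:3.1} (iv), the
probability of failure is at most $L_0(2/3)^R=o(1)$.

(iii) Fix $i$ and $\ell$, and condition on the first $i-1$ blocks. For
$j\in\{i\}\cup I_3$, the events that $j$ is $(\ell,i-1)$-tied are
independent and equally likely. By symmetry, the probability that the
event with $j=i$ occurs, while at most $R^4$ of them occur in all, is
at most $R^4/(T-2R)$. Summing over $i$ and $\ell$ gives
$R^5\Omega_1/(T-2R)=O(1/R)$.
\end{proof}

\subsection{Characters of large order}\label{subsec:3.3}

Now fix blocks for which the $k_i$ are pairwise coprime, the
conclusion of Lemma \ref{lem:3.2} holds for both values of $t$, and
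the conclusions of Lemma \ref{lem:3.3} hold. Let $\Lambda$ be the
product of the primes $\ell\le\Omega_1$ for which at least $R^4$
elements of $I_3$ are $(\ell,2R)$-tied.

\begin{lemma}\label{lem:3.4}
\textup{(i)} We have $\Lambda\le H^3$.

\textup{(ii)} Every character $\chi$ modulo $L_{2R}$ with
$\Delta_{I_1\cup I_2}(\chi)\le H^{-6}$ has order at most $H^7$.
\end{lemma}

\begin{proof}
(i) Suppose not. As $\Omega_1\le H$, there are distinct primes
$\ell_1,\dots,\ell_h$ dividing $\Lambda$ with
\[
 H^3<\ell_1\cdots\ell_h\le H^4.
\]
Since $h=O(\log R)$, we can choose disjoint sets
$U_1,\dots,U_h\subset I_3$, each of size $R^3$, such that every
$i\in U_\nu$ is $(\ell_\nu,2R)$-tied. Fix a witness for each such $i$.
Put
\[
 j_\nu=\Big\lceil\frac{2bR\log\ell_\nu}{\log H}\Big\rceil,
 \qquad\text{so that}\qquad
 \sum_{\nu=1}^hj_\nu\le9bR,\qquad\binom{R^3}{j_\nu}\ge R^{j_\nu}.
\]

Consider all tuples $J=(J_1,\dots,J_h)$ with $J_\nu\subset U_\nu$ and
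$\#J_\nu=j_\nu$. Let $\chi_J$ be the product of the witnesses for the
elements of $J_1\cup\dots\cup J_h$, regarded as a character modulo
$L_T$. Then
\[
 \Delta_{I_1}(\chi_J)\le9bRH^{-2}\le1/(16H).
\]
By Lemma \ref{lem:3.2} with $t=T$ and $j\in\{1,2\}$, the components of
$\chi_J$ modulo $k_1,\dots,k_{2R}$ have order at most $\Omega$. So the
component of $\chi_J$ modulo $L_{2R}$ takes at most
$L_0\Omega^{2R(B+1)}\le R^{3bR}$ values. It is therefore constant on
some set $\mathcal F$ containing a proportion at least $R^{-3bR}$ of
all tuples.

Fix $J'\in\mathcal F$ and let $J\in\mathcal F$. In
$\xi=\chi_J\overline{\chi_{J'}}$ the components modulo $L_{2R}$
cancel. What remains is one component of order $\ell_\nu$ for each
index in the symmetric difference of $J_\nu$ and $J'_\nu$. There are
at most $18bR$ of these components, and the order of $\xi$ is the
product of the $\ell_\nu$ with $J_\nu\ne J'_\nu$. Since
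$\Delta_{I_1}(\xi)\le1/(8H)$, Lemma \ref{lem:3.3} (i) shows that this
order is at most $H$. Hence
\[
 \prod_{\nu:\,J_\nu=J'_\nu}\ell_\nu>H^2,
 \qquad\text{and so}\qquad
 \sum_{\nu:\,J_\nu=J'_\nu}j_\nu\ge4bR.
\]
There are at most $2^h$ possibilities for the set of $\nu$ with
$J_\nu=J'_\nu$. It follows that $\mathcal F$ contains a proportion at
most $2^hR^{-4bR}$ of all tuples, which is a contradiction.

(ii) By Lemma \ref{lem:3.2} with $t=2R$, each of
$\chi_1,\dots,\chi_{2R}$ has order at most $\Omega_1$. Put
$\psi=\chi^{s\Lambda}$. By Lemma \ref{lem:3.1} (ii), the orders of
$\psi_1,\dots,\psi_{2R}$ are coprime to $\Lambda$. By part (i),
\[
 \Delta_{I_1\cup I_2}(\psi)\le sH^{-3}.
\]
Suppose that $\psi_i$ is nonprincipal for some $i\in I_2$, and take
the largest such $i$. Write the order of $\psi_i$ as $g\ell$ with
$\ell$ prime. Since $gs\le\Omega_1s\le H$, the character $\psi^g$
shows that $i$ is $(\ell,i-1)$-tied. Then $\ell\mid\Lambda$ by Lemma
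\ref{lem:3.3} (iii), which is impossible.

Thus $\psi$ is induced by $\psi_0\xi$, where
$\xi=\psi_1\cdots\psi_R$. By Lemma \ref{lem:3.3} (i) with $I=I_2$, the
order $f$ of $\xi$ is at most $H$. Now $\psi^f$ is induced by a
character modulo $L_0$, and
$\Delta_{I_1}(\psi^f)\le sH^{-2}\le1/(8H)$. By Lemma \ref{lem:3.3}
(ii), its order is at most $H^2Y$. So the order of $\chi$ is at most
$s\Lambda fH^2Y\le sYH^6\le H^7$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:1}]
Let $L=L_{2R}$ and $\cQ=\cP_1\cup\dots\cup\cP_{2R}$. The union is
disjoint, for if $p\in\cP_i\cap\cP_j$, then $k_i\mid p+a\mid L_0k_j$,
which forces $i=j$. We have $L\le2^H$, and $\#\cQ=2RN\ge H^{40}$ by
\eqref{eq:3.1}. If $\chi$ is a character modulo $L$ with
$\Delta(\chi;\cQ)\le H^{-7}$, then
\[
 \Delta_{I_1\cup I_2}(\chi)\le2RH^{-7}\le H^{-6},
\]
so $\chi$ has order at most $H^7$ by Lemma \ref{lem:3.4} (ii).

We may therefore apply Lemma \ref{lem:2.4}. With $m=H^{33}$, it gives
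at least $H^{3m}$ squarefree composite numbers $n\le X^{2m}$ that are
$1\bmod L$ and have all their prime factors in $\cQ$. Each $p\in\cQ$
satisfies $(p-1)(p+a)\mid L$. Hence
\[
 C_a(X^{2m})\ge H^{3m}\ge Y^{3m}=(X^{2m})^{3/(2u)}
\]
for all large integers $R$. Finally,
$\log(X^{2m})=uR^{627b^2}\log R$, and the ratio of the values of this
expression at $R+1$ and at $R$ tends to $1$. Given a large $x$, take
the largest $R$ with $X^{2m}\le x$. Then $X^{2m}=x^{1-o(1)}$, and the
theorem follows with $c=1/u$.
\end{proof}

\end{document}
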